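# Size Dependence and Survival of a Local Magnetic Moment beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The moment of a particle-hole symmetric Anderson impurity in a bipartite cluster is studied with the repulsion $U$ treated exactly. For any geometry, the doublet moment is shown to be nondecreasing in $U$, nonincreasing in the length of the equivalent chain, and at least the impurity weight of the zero mode. An inequality for the growth of the gap with $U$ is also derived. These finite-size results are applied to hosts whose hybridization vanishes as $|\epsilon|^r$. For $r>1/2$, which includes graphene, the moment is proved to survive at infinite size for every $U>0$. For $0<r<1/2$ there is a single threshold $0<U_c<\infty$. The borderline $r=1/2$ is not fully decided.

## I. INTRODUCTION

Whether an impurity carries a moment depends on the size of its host. Zou, Gong, Zheng and Pan [1] solved the mean-field equations of the Anderson model [2] numerically for clusters of up to 30 atoms and found a strong size dependence. They asked what should replace the bulk condition $U\rho_d(E_F)>1$, and they suggested finite-size corrections of order $1/N$. Spin fluctuations were left out.

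Sørensen and Affleck [3] and Thimm et al. [4] included these fluctuations by scaling and numerical methods. Kaul et al. [5] determined the ground-state spin of a finite impurity system exactly, and Bravyi and Gosset [6] proved general structure theorems for impurity ground states. Neither exact result determines how much spin resides on the impurity.

The question is most delicate when the hybridization vanishes as $|\epsilon|^r$, the case introduced by Withoff and Fradkin [7]. Numerical renormalization group studies [8], the local moment approximation [9] and the expansions of Fritz and Vojta [10] predict two regimes in the symmetric model. There should be a transition at finite $U$ for $0<r<1/2$, and an unscreened moment at all $U>0$ for $r\ge1/2$. To our knowledge neither prediction has been proved. Power counting shows that $U$ is a relevant perturbation for $r>1/2$, but it does not show where the flow ends.

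In this paper we derive inequalities that hold for every bipartite cluster and every $U>0$, and we use them to prove both predictions for $r\ne1/2$. The formalism is given in Sec. II, the results and their proofs in Sec. III, and the conclusions in Sec. IV.

## II. FORMALISM

We take

$$H=\sum_{ij\sigma}T_{ij}c^\dagger_{i\sigma}c_{j\sigma}+U(n_{d\uparrow}-\tfrac12)(n_{d\downarrow}-\tfrac12),\qquad u=U/4>0. \tag{1}$$

Here $T$ is a real symmetric hopping matrix on a finite bipartite graph, one site of which is the impurity $d$. This is the Anderson model at $\epsilon_d=-U/2$ and half filling. The moment is $m=|\langle n_{d\uparrow}-n_{d\downarrow}\rangle|$ in a ground state of definite $S^z$.

Lanczos tridiagonalization from $d$ gives a chain $x=0,\dots,M$ with hoppings $t_0,\dots,t_{M-1}>0$ and zero site energies. All other orbitals decouple. For odd $M$ the chain has a singlet ground state [11], so $m=0$. We therefore take $M=2n$.

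The host part of the chain has levels $\pm\epsilon_k$, with $0<\epsilon_1<\dots<\epsilon_n$. Let $V_k^2$ be the total hybridization weight of the pair $\pm\epsilon_k$, and put $\nu=\sum_kV_k^2\delta_{\epsilon_k}$. At $U=0$ the impurity Green's function is $1/f(z)$ and the zero mode has weight $w$ on the impurity, where

$$f(z)=z\Big(1+\int\frac{\nu(d\epsilon)}{\epsilon^2-z^2}\Big),\qquad \frac1w=f'(0)=\sum_{j=0}^n\Big(\frac{t_0t_2\cdots t_{2j-2}}{t_1t_3\cdots t_{2j-1}}\Big)^2. \tag{2}$$

**Spin representation.** After a gauge change, each site carries four Majorana operators, and

$$H=-\frac i2\sum_{a=1}^4\sum_xt_x\gamma_{a,x}\gamma_{a,x+1}-u\gamma_1\gamma_2\gamma_3\gamma_4,\qquad n_{d\uparrow}-n_{d\downarrow}=\tfrac i2(\gamma_1\gamma_2-\gamma_3\gamma_4),$$

with $\gamma_a=\gamma_{a,0}$. We use the Jordan–Wigner transformation for star graphs of Crampé and Trombettoni and of Tsvelik [12].

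Take Pauli matrices $X,Z$ on a central spin $0$ and on four legs of $n$ spins, and write $Z_{a,0}=Z_0$. Define

$$P_a=\prod_{j\ge1}X_{a,j},\quad \Pi=X_0P_1P_2P_3P_4,\quad Q_{a,2j}=Z_{a,j}\prod_{l>j}X_{a,l},\quad Q_{a,2j-1}=Z_{a,j}\prod_{l\ge j}X_{a,l}.$$

Let $\xi_1,\dots,\xi_4$ be anticommuting Hermitian $4\times4$ matrices of square one. The operators $\gamma_{a,2j}=\xi_aQ_{a,2j}$ and $\gamma_{a,2j-1}=i\xi_aQ_{a,2j-1}$ obey the Majorana algebra. They preserve the subspace $\xi_1\xi_2\xi_3\xi_4\Pi=1$, which has the dimension of the electron Fock space. On that subspace $H$ is two copies of the Ising ferromagnet

$$H=-uX_0-\frac12\sum_{a=1}^4\sum_{j=1}^n\big(t_{2j-2}Z_{a,j-1}Z_{a,j}+t_{2j-1}X_{a,j}\big). \tag{3}$$

By the Perron–Frobenius theorem in the $X$ basis, the sectors $\Pi=1$ and $\Pi=-1$ each have a unique, positive lowest state. We call them $|e\rangle$ and $|o\rangle$. In particular $\langle o|Z_0|e\rangle>0$. The same theorem in the $Z$ basis shows that $|e\rangle$ is the unique ground state of (3) and is positive in that basis also.

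The gap $\Delta=E_o-E_e>0$ is the least energy needed to change the parity of the electron number. In the even sector, $n_{d\uparrow}-n_{d\downarrow}=\pm(P_1P_2+P_3P_4)/2$ on the two copies. Hence

$$m=|\langle e|P|e\rangle|,\qquad P=P_1P_2. \tag{4}$$

Diagonalizing each leg separately gives, up to a constant,

$$H=H^0-\tfrac12Z_0\sum_aB_a,\qquad H^0=-uX_0+\sum_{a,k}\epsilon_kb^\dagger_{ak}b_{ak},\qquad B_a=\sum_kV_k(b_{ak}+b^\dagger_{ak}). \tag{5}$$

Here $B_a=t_0Z_{a,1}$, operators of different legs commute, and $P_a$ is the fermion parity of leg $a$. Equation (5) also defines the model for an infinite host, with one Fock space over $L^2(\nu)$ for each leg.

**A positive cone.** For a set $S$ of spins, let $Z_S$ and $X_S$ be the products over $S$. Let $\mathcal K$ be the set of nonnegative combinations of the monomials $W=Z_SX_{S'}$. This is an operator form of the duplication method of Ginibre and Gallavotti [13].

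The monomials are orthogonal for $(O,O')=\mathrm{Tr}\,O^TO'$, so this product is nonnegative on $\mathcal K$. Each of $\{Z_S,W\}$ and $[Z_S,W]$ equals $0$ or $2Z_SW$. Each of $\{X_S,W\}$ and $[W,X_S]$ equals $0$ or $2WX_S$. These four operations therefore preserve $\mathcal K$, and so does $O\mapsto e^{-\tau H}Oe^{-\tau H}$. Starting from $O=1$ and from $O=Z_0(1+\Pi)$, and letting $\tau\to\infty$, we find

$$|e\rangle\langle e|\in\mathcal K,\qquad |o\rangle\langle e|\in\mathcal K. \tag{6}$$

The absolute value in (4) can thus be dropped.

**The Green's function.** Let $\rho_U$ be the spectral measure of $H-E_e$ in the vector $Q|e\rangle$, where $Q=Q_{1,0}=Z_0P_1$. It is supported in $[\Delta,\infty)$. Dyson's equation reads

$$G(z)=\int\frac{z\,\rho_U(dE)}{z^2-E^2}=\frac1{f(z)-\Sigma(z)},\qquad \Sigma(z)=\frac Rz+\sum_l\frac{\sigma_lz}{z^2-E_l^2},\quad\sigma_l\ge0. \tag{7}$$

The residues are positive because $\Sigma$ is a Schur complement of the self-adjoint Liouvillian $[H,\cdot]$. Letting $z\to0$ gives $1/R=\int\rho_U(dE)/E^2$.

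On $(0,\Delta)$ we have $G<0$, whereas $1/G\to+\infty$ as $z\uparrow\epsilon_1$. Hence $\Delta<\epsilon_1$. Since $\Sigma$ then has no pole in $(0,\Delta)$, we have $f<\Sigma\le R/z$ there, and

$$R\ge\Delta f(\Delta). \tag{8}$$

At $z=iy$, Eq. (7) gives $\int\rho_U(dE)/(y^2+E^2)\le2/\nu((0,y])$. Therefore, for all $U\ge0$,

$$\rho_U([0,y])\le 4y^2/\nu((0,y]). \tag{9}$$

## III. RESULTS AND DISCUSSIONS

For an infinite host, let $m_n$ be the moment when its Lanczos chain is cut after site $2n$. We prove three statements.

**(a)** *The moment is nondecreasing in $U,t_1,t_3,\dots$ and nonincreasing in $t_0,t_2,\dots$. Moreover $m\ge w$ and $m_{n+1}\le m_n$. In particular $m_\infty=\lim m_n$ exists.*

**(b)** *For every finite chain with $M=2n$, the gap $\Delta$ is nondecreasing in $u$. For $0<u_0<u$,*

$$R(u)\ge\frac{\Delta(u_0)^2}{w}\Big(\frac u{u_0}\Big)^{1/2}. \tag{10}$$

**(c)** *Let the infinite host have $\nu$ supported in $(0,1]$, and suppose that for some $r>0$ and $K\ge1$*

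$$K^{-1}y^{1+r}\le\nu((0,y])\le Ky^{1+r}\qquad(0<y\le1). \tag{11}$$

*Put $I=\int\nu(d\epsilon)/\epsilon$. There is a threshold $U_c\le8I$ such that $m_\infty=0$ for $0<U<U_c$ and $m_\infty>0$ for $U>U_c$. Furthermore,*

$$U_c>0\ \text{ if }\ r<\tfrac12,\qquad\qquad U_c=0\ \text{ if }\ r>\tfrac12 .$$

Below, $c$ and $C$ are positive constants independent of the system size and of all infrared cutoffs.

### III.1 Size Dependence of the Moment

Let $|+\rangle$ be the state with all $X=1$, and put $\psi=e^{-\tau_2H_2}e^{-\tau_1H_1}|+\rangle$. Here $H_1$ and $H_2$ have the form (3) with nonnegative couplings. Since $|+\rangle\langle+|\propto\prod(1+X)$, we have $\psi\psi^T\in\mathcal K$.

Let a dot denote the derivative with respect to a $ZZ$ coupling. By Duhamel's formula, $O=\dot\psi\psi^T-\psi\dot\psi^T$ is an integral of evolved commutators $[Z_S,O']$ with $O'\in\mathcal K$. Thus $O\in\mathcal K$, and

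$$\Big(\frac{\psi^TP\psi}{\psi^T\psi}\Big)^{\!\cdot}=-\frac{(O,[\psi\psi^T,P])}{(\psi^T\psi)^2}\le0. \tag{12}$$

For a transverse field we have $-O\in\mathcal K$, and the sign is reversed. Letting $\tau_2\to\infty$ proves the monotonicity in (a).

As $u\to0$, each $\gamma_a$ acts in the ground space as $\sqrt w$ times a zero-mode Majorana operator. So $m\to w$, and $m\ge w$ for all $u$. Finally, $m_{n+1}$ equals $m_n$ when $t_{2n}=0$, and it cannot increase when $t_{2n}$ is switched on. This proves (a).

A cluster that contains every site within $2n$ steps of the impurity shares $t_0,\dots,t_{2n-1}$ with the infinite host. Its moment is therefore at most $m_n$, whatever its surface looks like.

The $N$-atom chain of Ref. [1] has hopping $t$ and a central impurity with hybridization $V$. There $M=(N-1)/2$ and $t_0=\sqrt2V$. At the symmetric point the exact moment vanishes for $N=3,7,11,\dots$. Along $N=5,9,13,\dots$ it is nonincreasing, and

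$$m\ge\big[1+(N-1)V^2/2t^2\big]^{-1}.$$

The size effect in this chain is thus at least of order $1/N$ for every $U$.

### III.2 Growth of the Gap with the Repulsion

Put $\phi_x=\langle o|Q_{1,x}|e\rangle$ and $\phi'=\langle o|QX_0|e\rangle$. The quasiparticle weight is $q=\sum_x\phi_x^2$. Commuting $Q_{1,x}$ with (3) gives

$$\Delta\phi_0=2u\phi'-t_0\phi_1,\qquad \Delta\phi_x=(-1)^x(t_{x-1}\phi_{x-1}-t_x\phi_{x+1})\quad(x\ge1),$$

with $t_{2n}=0$. This is the one-electron equation at energy $\Delta$, with a source on the impurity. Eliminating the host sites, we obtain

$$2u\phi'=f(\Delta)\phi_0,\qquad q=f'(\Delta)\phi_0^2. \tag{13}$$

By (6), $Y=|o\rangle\langle e|=\sum y_{S,S'}Z_SX_{S'}$ with all $y_{S,S'}\ge0$. Let $D$ be the dimension of the spin space. The Hellmann–Feynman theorem gives

$$\frac{d\Delta}{du}=(Y,[Y,X_0])=2D\sum_{S\ni0}\sum_{S'}y_{S,S'}\,y_{S,S'\triangle\{0\}}\ \ge0. \tag{14}$$

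We compare this with $\phi_0\phi'=\mathrm{Tr}(Y^TQY^TQX_0)$. A pair of monomials $(W,W')$ contributes to this trace only if $W'=WX_0$, and its trace is then $\pm D$.

If $0\notin S$, then $W$ and $W'$ are both symmetric or both antisymmetric. Since $Q$ is symmetric and $QX_0$ is antisymmetric, transposition inside the trace shows that $(W,W')$ and $(W',W)$ cancel. The remaining terms are bounded in modulus by half the corresponding terms of (14). Hence $d\Delta/du\ge2\phi_0\phi'$, and (13) yields

$$\frac{d\ln f(\Delta)}{d\ln u}\ \ge\ q. \tag{15}$$

We have no general lower bound on $q$. To avoid needing one, we attach a weakly coupled probe level, for which $q$ can be computed.

Fix $0<\omega<\Delta(u_0)$ and add $v^2\delta_\omega$ to $\nu$. Quantities of this enlarged host carry a subscript $v$, and $b_a$ denotes the probe mode of leg $a$. At $v=0$, for any coupling in $[u_0,u]$, the lowest odd states are the four states $b_a^\dagger P_a|e\rangle$, with excitation energy $\omega$.

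For $v>0$ the lowest odd state is invariant under permutations of the legs, by Perron–Frobenius uniqueness. As $v\to0$ it must therefore tend to $\frac12\sum_ab^\dagger_aP_a|e\rangle$, and $\Delta_v\to\omega$.

Up to phases, the operators $Q_{1,x}P_1$ with $x\ge1$ are an orthonormal Majorana basis of leg 1. It follows that

$$q_v\ge\sum_\pm|\langle o_v|(b_1^\dagger\pm b_1)P_1|e_v\rangle|^2\longrightarrow\tfrac12 .$$

Integrate (15) for the enlarged host from $u_0$ to $u$. Since $f_v\ge f$ on $(0,\omega)$, Fatou's lemma and (8) give

$$\liminf_{v\to0}R_v(u)\ge\omega f(\omega)(u/u_0)^{1/2}.$$

The measures $\rho_{U,v}$ converge weakly to $\rho_U$, so $1/R\le\liminf1/R_v$. Now use $f(\omega)\ge\omega/w$ and let $\omega\uparrow\Delta(u_0)$. This proves (b).

### III.3 Weak Repulsion

In the eigenmodes of the $U=0$ problem, and with a local field $h$, the Hamiltonian is

$$\sum_{a,\lambda}\lambda\,\alpha^\dagger_{a\lambda}\alpha_{a\lambda}-u\gamma_1\gamma_2\gamma_3\gamma_4-h(n_{d\uparrow}-n_{d\downarrow}),\qquad \gamma_a=\sum_\lambda\sqrt{\rho(\{\lambda\})}\,(\alpha_{a\lambda}+\alpha_{a\lambda}^\dagger),$$

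with $\rho=\rho_0$. Each zero mode is given a decoupled partner. Let $\mathcal E(\rho;u,h)$ be the ground-state energy.

Raising all mode energies below some $\lambda_0$ to $\lambda_0$ changes $\mathcal E$ by at most $4\lambda_0$ (compare Ref. [6]). Indeed, $\mathcal E$ lies between its values with those energies all set to $0$ and all set to $\lambda_0$. In each of these two cases only one such mode per flavor $a$ is coupled.

Now let $\rho$ be a probability measure with finite support in $[\lambda_0,C]$, where $\lambda_0\le1$. Assume $\rho([0,y])\le Cy^s$ for some $0<s<1$. We need two estimates.

*If $s>1/2$, $|u|\le c$ and $|h|\le c\lambda_0^{1/2}$, then*

$$|\mathcal E(\rho;u,h)-\mathcal E(\rho;u,0)|\le Ch^2. \tag{16}$$

*If $s\le1/2$, fix $\kappa>0$ and suppose $g=|u|\lambda_0^{-(1-2s+\kappa)}\le c$. Let $\rho'$ arise from $\rho$ by lowering each energy $\lambda$ by at most $\min(\eta,\lambda/2)$. Then*

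$$|\mathcal E(\rho;u,0)-\mathcal E(\rho';u,0)|\le C\eta g. \tag{17}$$

We prove both with the convergent fermionic renormalization group [14]. At large inverse temperature $\beta$, the partition function is a Grassmann integral over four fields $\psi_a$. Their covariance is $\hat\Gamma(\omega)=\int2i\omega\,\rho(d\lambda)/(\omega^2+\lambda^2)$, and it obeys

$$|\partial^k\hat\Gamma|\le C_k(|\omega|+\lambda_0)^{s-1-k},\qquad|\partial^k(\hat\Gamma'-\hat\Gamma)|\le C_k\,\eta\,(|\omega|+\lambda_0)^{s-2-k}, \tag{18}$$

where $\Gamma'$ is the covariance for $\rho'$.

**One integration.** For an even, translation-invariant interaction $\mathcal V$ with $k$-field kernels $v_k$, put

$$\|\mathcal V\|_{b,\ell}=\sum_kb^k\beta^{-1}\int|v_k|\,(1+\mathrm{diam}/\ell).$$

Here diam is the diameter of the set of time arguments, and flavors are summed. Call $b$ a Pfaffian bound for a covariance $\Gamma$ if $|\mathrm{Pf}[\Gamma(\tau_i-\tau_j)\,e_i\cdot e_j]|\le b^k$ for any $k$ times $\tau_i$ and unit vectors $e_i$. Put $A=\int|\Gamma|(1+|\tau|/\ell)\,d\tau$.

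The tree expansion [14] bounds the term of order $p$ in $\mathcal V'=-\ln\int e^{-\mathcal V(\psi+\varphi)}d\mu_\Gamma(\varphi)$ by

$$\|\mathcal V'_p\|_{b,\ell}\le(c_0A/b^2)^{p-1}\|\mathcal V\|_{3b,\ell}^p, \tag{19}$$

with an absolute constant $c_0$. In this bound each tree line costs $A$, and a vertex of degree $d$ costs $d!\,b^{-d}\|\mathcal V\|_{3b,\ell}$. The sum of $\prod d_i!$ over trees is at most $p!\,16^{p-1}$.

**The scales.** Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\ell_j=\Lambda^j$ with $\Lambda$ large, and define $J$ by $\ell_J\le1/\lambda_0<\ell_{J+1}$. We split $\hat\Gamma$ with the multipliers

- $1-\chi(\omega)$ for the ultraviolet part;
- $\chi(\ell_j\omega)-\chi(\ell_{j+1}\omega)$ for the scales $0\le j<J$;
- $\chi(\ell_J\omega)$ for scale $J$.

By (18) and Gram's inequality, scale $j$ has the Pfaffian bound $b_j=b_0\ell_j^{-s/2}$, with $b_0$ independent of $\Lambda$. Integration by parts gives $A_j/b_j^2\le C_\Lambda\ell_j$.

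The full covariance has Pfaffian bound $1$, by Hölder's inequality for thermal products of Majorana operators. Pfaffian bounds add when covariances add, so the ultraviolet part has a bound of order one. Its $A$ is also of order one, as is seen by subtracting $2i\omega/(\omega^2+1)$.

Let $\mathcal V_j$ be the interaction just before scale $j$ is integrated, with its constant term removed. We measure it by $g_j=\ell_j\|\mathcal V_j\|_{3b_j,\ell_j}$. The ultraviolet integration gives $g_0\le C(|u|+|h|)$.

If $g_j\le c_\Lambda$, Eq. (19) gives $\ell_j\|\mathcal V'\|_{b_j,\ell_j}\le2g_j$. In particular, scale $j$ contributes a free energy $\mathcal E_j$ with $|\mathcal E_j|\le2g_j/\ell_j$. Passing to the next norm multiplies a $2k$-field term by at most $\Lambda(9\Lambda^{-s})^k$.

A flavor-diagonal two-field kernel $v$ is odd in time. The remaining fields have frequencies $|\omega|\le2/\ell_{j+1}$, so we may replace $v$ by $v*\theta$, where $\hat\theta(\omega)=\chi(\ell_{j+1}\omega/2)$. Oddness gives

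$$(v*\theta)(\tau)=\tfrac12\int v(\tau')[\theta(\tau-\tau')-\theta(\tau+\tau')]\,d\tau'.$$

Its weighted $L^1$ norm is at most $C\ell_{j+1}^{-1}\int|\tau v|$, which gains a factor $C/\Lambda$.

The step $\mathcal V_j\mapsto\mathcal V_{j+1}$ is therefore analytic on the ball $g_j\le c_\Lambda$, and $g_{j+1}\le C_1\Lambda^{1-s}g_j$ with $C_1$ independent of $\Lambda$. At $h=0$ all two-field kernels are flavor-diagonal, because the signs of any two flavors can be reversed together. In that case $g_{j+1}\le C_1\Lambda^{1-2s}g_j$. Choosing $\Lambda^\kappa\ge2C_1$, we get

$$g_j\le C|u|\,\ell_j^{1-2s+\kappa}\qquad(h=0) \tag{20}$$

for as long as the right side is small.

**Proof of (16).** Take $\kappa<s-\frac12$, so that (20) is small at all scales. By Cauchy's estimate, each step has Lipschitz constant at most $\Lambda^{1-s+\kappa}$ on the ball of half the radius. Hence $\mathcal E_j$ is analytic and bounded by $C/\ell_j$ for $|h|\le c\ell_j^{-(1-s+\kappa)}$. It is even in $h$, so

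$$|\mathcal E_j(h)-\mathcal E_j(0)|\le Ch^2\ell_j^{1-2s+2\kappa}.$$

These terms are summable, and the ultraviolet term is $O(h^2)$ in the same way. Letting $\beta\to\infty$ gives (16).

**Proof of (17).** Consider the covariance $\Gamma+\zeta(\Gamma'-\Gamma)$. By (18), it obeys all the bounds used up to scale $j$ when $\zeta$ is complex with $|\zeta|\le1/(\eta\ell_{j+1})$. If this radius exceeds $2$, Schwarz's lemma and (20) give

$$|\mathcal E_j'-\mathcal E_j|\le C\eta|u|\ell_j^{1-2s+\kappa}.$$

Otherwise $1/\ell_j\le C\eta$, and the same bound holds for $\mathcal E_j$ and $\mathcal E'_j$ separately. The ultraviolet term is treated like $j=0$. Summing and letting $\beta\to\infty$ gives (17).

**No moment for $r<1/2$ and small $U$.** The measures $\nu_n$ of the truncated chains converge weakly to $\nu$. Fix $\lambda_0$. For large $n$, Eqs. (9) and (11) give $\rho_0([0,y])\le Cy^{1-r}$ for $y\ge\lambda_0$.

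Raise the energies below $\lambda_0$ and apply (16) with $s=1-r$. The variational principle gives

$$hm_n\le\mathcal E(\rho_0;u,0)-\mathcal E(\rho_0;u,h)\le Ch^2+4\lambda_0.$$

With $h=c\lambda_0^{1/2}$ we obtain $m_\infty\le C\lambda_0^{1/2}$. Since $\lambda_0$ is arbitrary, $m_\infty=0$ for $u\le c$.

### III.4 Survival of the Moment at Infinite Size

For $r>1$ the integral $\int\nu(d\epsilon)/\epsilon^2$ is finite, so the infinite chain has a normalizable zero mode. The sum in (2) is then bounded, and $m\ge w$ gives $m_\infty>0$. From now on $r\le1$.

Remove the host modes with $\epsilon\le\eta$, and round the remaining energies upward to a fine grid. In (5) this leaves a finite host, together with decoupled modes of energy above $\eta$. Our bounds will be uniform in the grid, and the Hamiltonians converge in the norm-resolvent sense as the grid is refined.

We claim that if $U>8I$, or if $r>1/2$, there is a $\delta>0$ such that for small $\eta$

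$$\Delta\ge\eta^{1+\delta},\qquad\int\frac{\rho_U(dE)}E\le\eta^{-r+2\delta}. \tag{21}$$

**Proof of (21) for $U>8I$.** For a classical Ising ferromagnet and a vertex set $S\ni x$, the Simon–Lieb inequality [15] states that

$$\langle\sigma_x\sigma_y\rangle\le\langle\sigma_x\sigma_y\rangle_S+\sum_{v\in S,\,v'\notin S}\langle\sigma_x\sigma_v\rangle_SJ_{vv'}\langle\sigma_{v'}\sigma_y\rangle .$$

Here $\langle\cdot\rangle_S$ keeps only the bonds inside $S$, and the first term is absent if $y\notin S$.

Apply this to the Trotter representation of (3), first with $S$ the central line and then with $S$ a leg. For $F(\tau)=\langle Z_0(\tau)Z_0\rangle$ we obtain

$$F\le k+k*L*F,\qquad k(\tau)=e^{-2u|\tau|},\qquad L(\tau)=\int e^{-\epsilon|\tau|}\nu(d\epsilon).$$

Integrate against $e^{z\tau}$, with $0\le z<\min(\Delta,c\eta)$. At $z=0$ the product of the transforms of $k$ and $L$ is at most $2I/u<1$. For small $c$ it stays uniformly below $1$ on the whole range. Hence $\int Fe^{z\tau}d\tau\le C$.

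This integral diverges as $z\uparrow\Delta$, because $\langle o|Z_0|e\rangle>0$. It follows that $\Delta\ge c\eta$.

In the $X$ basis $P_1$ is a diagonal matrix of signs, while $|e\rangle$, $Z_0$ and $e^{-\tau H}$ have nonnegative entries. Thus $\int e^{-\tau E}\rho_U(dE)\le F(\tau)$, and $\int\rho_U(dE)/E\le C$. Any $0<\delta<r/2$ satisfies (21).

**Proof of (21) for $1/2<r\le1$ and any $U>0$.** Put

$$s=1-r,\qquad\vartheta=\frac{2r-1}4,\qquad\kappa=\frac\vartheta{50},\qquad u_0=\eta^{2r-1+4\kappa}.$$

Equations (2), (9) and (11) give, at every coupling,

$$\rho_U([0,y])\le Cy^s\quad(y\ge\eta),\qquad \frac{c\,\eta^s}{\ln(1/\eta)}\le w\le C\eta^s. \tag{22}$$

We first show that the very small coupling $u_0$ already opens a gap

$$\Delta(u_0)\ge\eta^{1+5\kappa}. \tag{23}$$

We may assume $\Delta(u_0)\le\eta^{1+\kappa}$, since otherwise (23) holds. Let $\mathcal N$ count the $U=0$ quasiparticles of nonzero energy. These energies exceed $\eta$, because $f>0$ on $(0,\epsilon_1)$.

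At couplings up to $u_0$, subtracting $\eta\mathcal N/2$ from $H$ lowers the ground-state energy by at most $C\eta^{1+\kappa}$. For $r=1$ this is immediate, because the interaction has norm at most $u_0$. For $r<1$, raise the zero modes to $\lambda_0=\eta^{1+\kappa}$ and apply (17) with exponent $s/(1+\kappa)$. Its hypothesis follows from (22), and $g\le\eta^\kappa$.

Using $|e\rangle$ and $|o\rangle$ as trial states for $H-\eta\mathcal N/2$, we find $\langle\mathcal N\rangle\le C\eta^\kappa$ in both. They therefore lie within $C\eta^{\kappa/2}$ of the two $U=0$ ground states of (3). The zero-mode operator is a normalized combination of the $Q_{1,x}$, and it exchanges these two ground states. Hence $q\ge1-C\eta^{\kappa/2}$.

At $u_1=\eta^3$, ordinary perturbation theory gives $\Delta=2u_1w^2+O(u_1^2/\eta)\ge u_1w^2$. Integrating (15) from $u_1$ to $u_0$, we obtain

$$f(\Delta(u_0))\ge u_1w\,(u_0/u_1)^{1-C\eta^{\kappa/2}}\ge u_0w/2 .$$

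For $z\le\eta/2$ we have $f(z)\le4z/(3w)$. Thus $\Delta(u_0)\ge3u_0w^2/8$, and (23) follows from (22).

Now fix $u>0$ and take $\eta$ small enough that $u_0<u$. Statement (b) gives $\Delta(u)\ge\eta^{1+5\kappa}$ and

$$R(u)\ge c\,\eta^{\,2+10\kappa-s-(r-1/2)}\ge\eta^{1+r-\vartheta}.$$

This is where the condition $r>1/2$ is decisive. Splitting the integral at $y=\eta^{1-\vartheta/2}$ and using (22), we get

$$\int\frac{\rho_U(dE)}E\le\frac yR+Cy^{-r}\le C\eta^{-r+\vartheta/4}.$$

This proves (21) with $\delta=5\kappa$.

**Existence of a ground state for the infinite host.** The even sector has no excitation below $\Delta$, by an argument of Simon [16]. For any real function $\Phi$ of the $Z_i$, the functions $k\sum_iZ_i\pm\Phi$ are increasing when $k$ is large. The FKG inequality then bounds the connected autocorrelation of $\Phi$ by

$$k^2\sum_{i,j}\langle Z_i(\tau)Z_j\rangle=O(e^{-\Delta\tau}).$$

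The vectors $\Phi|e\rangle$ span the space, so $\Delta$ is the full gap of (3).

We now remove the cutoff shell by shell, as is customary in infrared problems [17]. Let $H_j$ be (5) with only the modes $\epsilon>2^{-j}$ coupled. Let $\Psi_j$ and $E_j$ be its ground state and energy, and put $\eta=2^{-j-1}$.

In $\Psi_{j+1}$, commuting $P_1b_{1k}$ through the Hamiltonian gives

$$(H_{j+1}-E_{j+1}+\epsilon_k)P_1b_{1k}\Psi_{j+1}=\tfrac12V_kQ\Psi_{j+1}.$$

By (11) and (21), it follows that

$$\langle\Psi_{j+1}|H_j-H_{j+1}|\Psi_{j+1}\rangle=2\int_{(\eta,2\eta]}\nu(d\epsilon)\int\frac{\rho_U(dE)}{E+\epsilon}\le C\eta^{1+2\delta}.$$

The variational principle gives $E_{j+1}\le E_j$. On the modes above $\eta$, the gap of $H_j$ is at least $\eta^{1+\delta}$. Therefore

$$1-|\langle\Psi_j|\Psi_{j+1}\rangle|^2\le C\,2^{-j\delta}.$$

This estimate is derived on the grid and survives its refinement. With suitable phases the $\Psi_j$ form a Cauchy sequence. Since $\|H-H_j\|\to0$, their limit is a ground state of the infinite-host Hamiltonian (5).

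**The moment does not vanish.** Let $\Omega$ be the ground state of $H^0$. Consider expectations in $\Omega$ of finite products of $e^{-\tau H}$, $e^{-\tau H^0}$, $Z_0$, $B_a$ and $P$. By the Dyson series and Wick's theorem, they depend continuously on the function $L(\tau)$. Inequalities between them therefore pass from the truncated chains to the infinite host. We use three such inequalities.

First, let $\Phi$ be obtained from $\Omega$ by finitely many factors $Z_0$, $B_a$ and $e^{-\tau H^0}$. Such vectors span a dense subspace. In the $Z$ basis of a finite chain, $|\Phi|\le C_\Phi\Omega$ componentwise, with $C_\Phi$ independent of $n$. Thus

$$\|e^{-\tau H}\Phi\|\le C_\Phi\|e^{-\tau H}\Omega\|.$$

Since a ground state exists, $\Omega$ cannot be orthogonal to the ground space. The normalized vectors $e^{-\tau H}\Omega$ therefore converge to a ground state $\Psi$ with $\langle\Omega|\Psi\rangle>0$.

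Second, by (12), the expectation of $P$ in the normalized vector $e^{-\tau H}\Omega$ is nonincreasing in the chain length. Comparing chain $n$ with the infinite chain, and then letting $\tau\to\infty$, gives

$$m_n\ge\langle\Psi|P|\Psi\rangle\quad\text{for all }n.$$

Third, in the $Z$ basis $H-H^0$ is diagonal and bounded by $2t_0$. So $e^{-\tau'H}\ge e^{-2t_0\tau'}e^{-\tau'H^0}$ entrywise. The matrix $P$ has nonnegative entries and commutes with $H^0$. Apply the entrywise bound on both sides of $P$, between the vectors $e^{-\tau H}\Omega$, and let $\tau\to\infty$. This gives

$$\langle\Psi|P|\Psi\rangle\ge c(\tau')\,\langle\Psi|Pe^{-2\tau'(H^0+u)}|\Psi\rangle,\qquad c(\tau')>0.$$

As $\tau'\to\infty$, the last expectation tends to $\langle\Omega|\Psi\rangle^2>0$. It is thus positive for some finite $\tau'$, and $m_\infty>0$.

By (a), $m_\infty$ is nondecreasing in $U$, so there is a single threshold. Together with Sec. III.3, this proves (c).

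For a power-law host with $0<r<1$, the noninteracting impurity density of states diverges at the Fermi level. A criterion of the form $U\rho_d(E_F)>1$ would predict a moment for every $U>0$ throughout this range. Statement (c) shows that this is correct for $r>1/2$ and incorrect for $r<1/2$.

An adatom bonded to one carbon atom of nearest-neighbor graphene has $r=1$. At the symmetric point its moment survives however weak the repulsion and however strong the bond.

## IV. CONCLUSIONS

For the symmetric Anderson impurity in any bipartite cluster, the exact doublet moment is monotone in the repulsion and in the length of the equivalent chain. The finite-size inequalities (10) and (15) carry a weak-coupling estimate to arbitrary $U$. They prove that the moment survives at infinite size for all $U>0$ when $r>1/2$. For $0<r<1/2$ the moment appears at a single positive threshold $U_c\le8I$. Only the two-sided bound (11) is required, so the host spectrum need not be a pure power law.

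At $r=1/2$ we obtain only $U_c\le8I$, and the predicted value $U_c=0$ remains unproved. The behavior at $U=U_c$ is not determined, and the method does not cover broken particle-hole symmetry.
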